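\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\title[Determining modes through singularities]{Determining modes through Type I singularities of the 3D Navier--Stokes equations, and the failure of nudging at every gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finitely many Fourier modes can determine a solution of the three-dimensional (3D) Navier--Stokes equations (NSE) after both regularity and uniqueness have been lost. Suppose that the singularities of a reference flow are isolated and of Type I with constant $M$, and that at most $m$ of them occur at once. Then the flow is the only suitable weak solution with its initial value, its force, and its Fourier modes of wavenumber at most $Cm^3M^6$. The determination is H\"older stable. No smallness is assumed, and no regularity is required of the competing solution. A long-time theorem of Foias--Prodi type follows. We then exhibit a flow covered by these results which neither the nudging algorithm nor its infinite-gain limit, the direct-replacement algorithm, is guaranteed to recover. At every resolution and every gain, they admit solutions that start from the exact initial value and do not synchronize.
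\end{abstract}

\maketitle

{\noindent\small\it{\bf Keywords:} continuous data assimilation, determining modes, nudging algorithm, direct-replacement algorithm, Navier--Stokes equations, Type I singularities, weak--strong uniqueness}

\section{Introduction}\label{sect:intro}

The proposal of J.~Charney, M.~Halem, and R.~Jastrow \cite{CHJ} to feed partial observations into the equations of motion rests on two expectations. The first is that a coarse record of a flow contains enough information to identify it. The second is that this information can be extracted by forcing a model to follow the record. For two-dimensional (2D) viscous fluids, both expectations are theorems. This article examines them in three dimensions, where the observed flow may be singular.

We consider the NSE with unit viscosity on $\TT^3=(\RR/2\pi\mathbb{Z})^3$:
\begin{align}\label{eq:nse}
\partial_tu-\Delta u+\PP\dv(u\otimes u)=f,\qquad \dv u=0.
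\end{align}
Here $\PP$ is the Leray projection, $f$ is divergence-free, and $u,f$ are mean-free. The $L^2$ norm is denoted by $\|\cdot\|$. The observations are the time series $\{P_Nu(t)\}$, where $P_N$ projects onto wavenumbers $|k|\leq N$, and we set $Q_N=I-P_N$. The \emph{nudging algorithm} with gain $\mu\geq0$ is
\begin{align}\label{eq:nudge}
\partial_tv-\Delta v+\PP\dv(v\otimes v)=f-\mu P_N(v-u),
\end{align}
and the \emph{direct-replacement algorithm} is
\begin{align}\label{eq:dr}
v=P_Nu+q,\qquad q=Q_Nq,\qquad \partial_tq-\Delta q+Q_N\PP\dv(v\otimes v)=Q_Nf.
\end{align}

In 2D, C.~Foias and G.~Prodi \cite{FP} proved that finitely many modes determine the long-time behavior of a solution. Convergence of \eqref{eq:dr} and of \eqref{eq:nudge} was established in \cite{OT} and \cite{AOT}, respectively. E.~Carlson, A.~Farhat, V.R.~Martinez, and C.~Victor \cite{CFMV} proved that \eqref{eq:dr} is the limit of \eqref{eq:nudge} as $\mu\to\infty$, and we accordingly refer to \eqref{eq:dr} as the case $\mu=\infty$. The same authors related the convergence of both algorithms to the determining modes property \cite{CFMVa,CFMVb}. Whether the modes which determine a flow also suffice to synchronize with it is recorded as open in \cite{Carlson}.

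These works share one mechanism: on the unobserved modes, viscosity dominates the growth of errors. It has been carried to 3D in two ways. One may keep $N$ fixed and impose conditions under which the flow is regular \cite{CFMT,HT,BP}. Alternatively, one may treat weak solutions and let $N$ depend on time, as A.~Cheskidov, M.~Dai, and L.~Kavlie did \cite{CDK}. In that case $N$ is unbounded near a singularity. Closest to our question is the work of Z.~Bradshaw \cite{Bradshaw}, who gave uniqueness criteria in terms of the difference of two solutions and the scales on which it is active.

Singularities cannot be set aside, and those which respect the scaling of \eqref{eq:nse}, called \emph{Type I}, have a central place. H.~Jia and V.~\v{S}ver\'ak \cite{JS} proposed that uniqueness fails at a point singularity of size $1/(|x|+\sqrt t)$. This was proved with a force by D.~Albritton, E.~Bru\'e, and M.~Colombo \cite{ABC,ABCglue}, and a computer-assisted proof on $\RR^3$ without a force was given by T.Y.~Hou, Y.~Wang, and C.~Yang \cite{HWY}. Unforced Type I blow-up from smooth data has been announced by Alp\"oge and Buckmaster, as reported in \cite[Section 1.3]{LR}. At such a singularity, errors can be created at arbitrarily small scales, and no fixed $N$ is large enough for the classical mechanism.

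We prove that a fixed $N$ determines the flow nonetheless. The reference flows are as follows; suitable weak solutions are recalled in Section \ref{sect:prelim}.

\begin{Def}\label{def:class}
Let $m\geq1$ be an integer and $M,K\geq1$. A suitable weak solution $u$ of \eqref{eq:nse} on a time interval $I$ belongs to $\cT(m,M,K)$ if there is a set $\Sigma\subset\TT^3\times I$ with the following properties.
\begin{enumerate}
\item[(a)] The times occurring in $\Sigma$, called singular times, are at least $1/K$ apart. At each of them $\Sigma$ has at most $m$ points, and these are at least $1/K$ apart.
\item[(b)] For every $t\in I$ and almost every $x$,
\[
|u(x,t)|\leq K+\sup_{(y,s)\in\Sigma}\frac{M}{|x-y|+|t-s|^{1/2}}.
\]
\item[(c)] $\int_s^t\|f\|\leq mM(t-s)^{1/4}$ whenever $0\leq t-s\leq1/K$.
\end{enumerate}
\end{Def}

Condition (c) is scale-invariant, and any $f\in L^\infty_tL^2_x$ satisfies it once $K$ is large. Singularities may occur initially or at positive times.

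\begin{Thm}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds for
\[
N\geq N_*:=C_0m^3M^6.
\]
Let $u\in\cT(m,M,K)$ on $[0,T]$, and let $v$ be any suitable weak solution with the same force. If
\[
\delta:=\|v(0)-u(0)\|+\|P_N(v-u)\|_{L^2(0,T;L^2)}\leq1,
\]
then
\begin{align}\label{eq:holder}
\sup_{0\leq t\leq T}\|v(t)-u(t)\|\leq C\delta^\theta,
\end{align}
where $C,\theta>0$ depend only on $m,M,K,T$. In particular, if $v(0)=u(0)$ and $P_Nv=P_Nu$ on $[0,T]$, then $v=u$.
\end{Thm}

The resolution $N_*$ depends only on the number and strength of simultaneous singularities. It does not depend on where or when they occur, on $T$, or on the size $K$ of the regular part of the flow. To our knowledge, this is the first result in which a fixed finite set of modes determines 3D flows in a class where the initial value problem has more than one solution. It has the following long-time form.

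\begin{Thm}\label{thm:long}
Let $u\in\cT(m,M,K)$ on $[0,\infty)$ have singular times $t_1<t_2<\cdots$. Let $g=\liminf_k(t_{k+1}-t_k)$, with $g=\infty$ if there are finitely many. If $N\geq\max\{N_*,2K+6M\sqrt K\}$, then every suitable weak solution $v$ with the same force satisfies
\[
\limsup_{t\to\infty}\|v(t)-u(t)\|\leq C\Big(\limsup_{t\to\infty}\|P_N(v-u)(t)\|+e^{-gN^2/8}\Big)^\theta,
\]
where $C,\theta>0$ depend only on $m,M,K$. In particular, if $g=\infty$, then $\|P_N(v-u)\|\to0$ implies $\|v-u\|\to0$.
\end{Thm}

The first of our two expectations therefore survives. The second does not.

\begin{Thm}\label{thm:fail}
There is an absolute constant $M_0$ for which the following hold.
\begin{enumerate}
\item[(i)] There are a force $f$ and a solution $u\in\cT(1,M_0,1)$ on $[0,\infty)$, with $g=\infty$, such that for every $N>0$ and every $\mu\in[0,\infty]$, the corresponding algorithm has a solution $v\in C_tL^2_x\cap L^2_{t,\mathrm{loc}}H^1_x$ with
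\[
v(0)=u(0),\qquad\limsup_{t\to\infty}\|v(t)-u(t)\|>0.
\]
\item[(ii)] For every even $m$, there are $K,T$ and two distinct solutions in $\cT(m,M_0,K)$ on $[0,T]$ with the same force, the same initial value, and the same Fourier modes $|k|<m/2$.
\end{enumerate}
\end{Thm}

The flow in (i) has finitely many determining modes in the sense of both preceding theorems, yet no resolution and no gain ensure synchronization with it. Part (ii) shows that $N_*$ must grow with $m$.

We describe the idea behind Theorem \ref{thm:main} heuristically, for one singularity at $(0,0)$ and $\delta=0$. The energy of $w=v-u$ can grow at the rate $M^2/t$. Thus $w$ must vanish if its energy lies at frequencies much larger than $M/\sqrt t$. By Poincar\'e's inequality alone, $P_Nw=0$ only provides the frequency $N$. However, $w$ is created within distance about $\sqrt t$ of the origin. At that scale, $P_Nw=0$ says that the moments of $w$ vanish up to order $N$. A function with Gaussian tails of width $\sqrt t$ and that many vanishing moments oscillates at frequency $\sqrt{N/t}$. The observations therefore gain a factor $\sqrt N$ \emph{at every scale at once}.

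The obstruction is the pressure, which ordinarily gives $w$ a tail of size $|x|^{-4}$. We remove it by using the observations a second time. Since $P_Nw=0$ for all times, the low modes of the nonlinear term in the equation for $w$ vanish too, and this cancels the far field of the pressure. Gaussian moment bounds can then be obtained from the local energy inequality alone. The relation between vanishing moments and improved decay is familiar from the large-time theory on $\RR^3$ \cite{GW,Brandolese}. Here it is used at small scales and for large solutions, so the dependence of the constants on the order of the moments is essential.

Section \ref{sect:prelim} collects preliminaries. Theorems \ref{thm:main} and \ref{thm:long} are proved in Section \ref{sect:det}, and Theorem \ref{thm:fail} in Section \ref{sect:fail}. A weighted elliptic inequality is proved in Appendix \ref{sect:app}.

\section{Mathematical Preliminaries}\label{sect:prelim}

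We write $\|\cdot\|_p$ for the $L^p$ norm. Given a finite nonempty set $S\subset\TT^3$, we let
\[
\rho(x)=\operatorname{dist}(x,S).
\]
In this section and the next, $C$ denotes an absolute constant. The symbol $C_*$ denotes a constant which may depend on $m,M,K$ and on the integers $J,L,n,N$ fixed in the statement at hand.

A \emph{weak solution} of \eqref{eq:nse} is a distributional solution $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, locally in time, which is weakly continuous in $L^2$. Its pressure is $p=(-\Delta)^{-1}\dv\dv(v\otimes v)$. We call $v$ \emph{suitable} if
\begin{align}\label{eq:lei}
\int\phi|v(t)|^2+2\int_s^t\!\!\int\phi|\nabla v|^2\leq\int\phi|v(s)|^2+\int_s^t\!\!\int\Big(|v|^2\Delta\phi+(|v|^2+2p)v\cdot\nabla\phi+2\phi f\cdot v\Big)
\end{align}
for the initial time $s$ and almost every later $s$, all $t\geq s$, and all smooth $\phi=\phi(x)\geq0$. Such times $s$ are called \emph{admissible}. Every Leray--Hopf solution satisfying the local energy inequality of \cite{CKN} is suitable in this sense. This includes the solutions obtained by Leray's construction.

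For two solutions $u,v$ with the same force, we always write
\[
w=v-u,\qquad F=u\otimes w+w\otimes u+w\otimes w,\qquad-\Delta\pi=\dv\dv F,
\]
so that
\begin{align}\label{eq:w}
\partial_tw-\Delta w+\PP\dv F=0.
\end{align}

\begin{Prop}\label{prop:rel}
Let $u$ be a weak solution such that $\rho|u|$ is bounded for some finite set $S$. Then $u$ satisfies \eqref{eq:lei} with equality for all $s\leq t$. If $v$ is suitable, $s$ is admissible for $v$, and $\phi\geq0$ is Lipschitz, then
\begin{align}\label{eq:rel}
\begin{split}
\int\phi|w(t)|^2+2\int_s^t\!\!\int\phi|\nabla w|^2&\leq\int\phi|w(s)|^2+2\int_s^t\!\!\int\big(|\nabla\phi|+\phi|u|\big)|w||\nabla w|\\
&\quad+\int_s^t\!\!\int|\nabla\phi||w|\big(3|u||w|+|w|^2+2|\pi|\big)
\end{split}
\end{align}
for all $t\geq s$ and any choice of the additive function of time in $\pi$.
\end{Prop}

\begin{proof}
Let $\phi$ be smooth, and let $v$ be any weak solution. Mollify both equations in space, differentiate $\int\phi\,u_\epsilon\cdot v_\epsilon$ in time, and let $\epsilon\to0$. Only the terms
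\[
\iint(v\cdot\nabla v)\cdot(\phi u_\epsilon)_\epsilon\qquad\text{and}\qquad\iint(u\cdot\nabla u)\cdot(\phi v_\epsilon)_\epsilon
\]
require comment. By Hardy's inequality, multiplication by $1/\rho$ is bounded from $H^1$ to $L^2$. The first term converges by dominated convergence, since $\rho|(\phi u_\epsilon)_\epsilon|$ is bounded uniformly in $\epsilon$. The second converges because $(\phi v_\epsilon)_\epsilon\to\phi v$ in $L^2_tH^1_x$. Hence the formal identity for $\int\phi\,u\cdot v$ holds between any two times. Taking $v=u$ proves the first claim.

Now add \eqref{eq:lei} for $u$ and $v$, and subtract twice this identity. The resulting space-time integrand on the right is
\[
-\nabla\phi\cdot\nabla|w|^2+2\pi\,w\cdot\nabla\phi-2\phi(v\cdot\nabla w+w\cdot\nabla u)\cdot w.
\]
At almost every time, integration by parts replaces the last term by
\[
|w|^2v\cdot\nabla\phi+2(u\cdot w)(w\cdot\nabla\phi)+2\phi(w\cdot\nabla w)\cdot u.
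\]
Since $\int w\cdot\nabla\phi=0$, the normalization of $\pi$ is irrelevant. Lipschitz weights follow by mollifying $\phi$.
\end{proof}

The choice $\phi=1$ gives
\begin{align}\label{eq:energy}
\|w(t)\|^2+\int_s^t\|\nabla w\|^2\leq\|w(s)\|^2+\int_s^t\|u\|_\infty^2\|w\|^2.
\end{align}

Near a singularity, the observations will be used through the following interpolation property.

\begin{Lem}\label{lem:jets}
Let $S$ have at most $m$ points, at least $1/K$ apart. Given a Taylor polynomial of order $L$ at each point of $S$, there is a trigonometric polynomial with wavenumbers $|k|\leq m(L+2)$ having these Taylor polynomials. Its coefficients are bounded by $C_*$ times the largest prescribed coefficient. If the data are divergence-free vector fields, it may be taken divergence-free.
\end{Lem}

\begin{proof}
Use the local coordinates $z_a=e^{ix_a}$, $a=1,2,3$. Fix $y\in S$. For each other $y'\in S$, choose $a=a(y')$ with $|z_a(y)-z_a(y')|\geq1/(CK)$. The product $\prod_{y'\neq y}(z_a-z_a(y'))^{L+1}$ vanishes to order $L+1$ at the other points and is bounded away from zero at $y$. Multiplying it by a polynomial in $z$ of degree at most $L$ produces any desired jet at $y$. Sum over $y$ and take the real part. The degree is less than $m(L+1)$.

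A divergence-free polynomial of degree $L$ is the curl of a polynomial of degree $L+1$. In the divergence-free case, interpolate these potentials and take the curl.
\end{proof}

Finally, we quote the instability on which Theorem \ref{thm:fail} is built.

\begin{Prop}[Theorem 1.3(A), \cite{ABC}]\label{prop:abc}
There are a divergence-free $\bar U\in C_c^\infty(\RR^3)$, a number $\lambda$ with $a:=\operatorname{Re}\lambda>0$, and a divergence-free $\eta\in\bigcap_kH^k(\RR^3)$ such that the fields
\[
\bar u=t^{-1/2}\bar U(x/\sqrt t),\qquad W=\operatorname{Re}\big(t^{\lambda-1/2}\eta(x/\sqrt t)\big)\not\equiv0
\]
satisfy $\partial_tW-\Delta W+\PP\dv(\bar u\otimes W+W\otimes\bar u)=0$ on $\RR^3\times(0,\infty)$.
\end{Prop}

\section{Determination Through a Type I Singularity}\label{sect:det}

The main step is to cross one singular time. We formulate it so that the clock may be started slightly before the singularity. Let $u,v$ be suitable weak solutions on $[0,T_0]$ with the same force. Let $S$ have at most $m$ points, at least $1/K$ apart. Assume that
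\begin{align}\label{eq:H1}
|u(x,t)|\leq K+\frac M{\rho(x)}\quad(t\geq0),\qquad\int_0^t\|f\|\leq mMt^{1/4}\quad(t\leq1/K).
\end{align}
For a parameter $\tau>0$ and an integer $J\geq2$, put $N=m(2J+2)$, and assume further that
\begin{gather}
\|u(t)\|_\infty\leq K+2Mt^{-1/2}\quad(t\geq\tau),\label{eq:H2}\\
\|w(0)\|+\sup_{[0,T_0]}\|P_Nw\|+\|P_N\PP\dv F\|_{L^2(0,T_0;L^2)}\leq\tau^J.\label{eq:H3}
\end{gather}
Throughout this section, $E:=m^2M^4$.

\begin{Thm}\label{thm:local}
There are an integer $J=J(m,M)\leq Cm^2M^6$ and a time $t_0=t_0(m,M,K)\in(0,1/(4K)]$ such that \eqref{eq:H1}--\eqref{eq:H3}, with $0<\tau\leq t_0$, imply
\[
\|w(t)\|^2\leq CE\tau^{1/4}\qquad\text{for }0\leq t\leq\min\{t_0,T_0\}.
\]
\end{Thm}

It is essential that $t_0$ does not depend on $\tau$. We first deduce Theorems \ref{thm:main} and \ref{thm:long}. Put $K_1=K+3M\sqrt K$. If $u\in\cT(m,M,K)$, and $S$ is the set of singular points at a singular time $t_k$, then
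\begin{align}\label{eq:near}
|u(x,t)|\leq K_1+\frac M{\rho(x)+|t-t_k|^{1/2}}\qquad\text{for }|t-t_k|\leq\frac1{2K}.
\end{align}
Moreover, $\|u(t)\|_\infty\leq K_1$ whenever $t$ is at least $1/(8K)$ away from every singular time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J,t_0$ from Theorem \ref{thm:local}, with $K_1$ in place of $K$. It suffices to treat $N=m(2J+2)\leq C_0m^3M^6$. In this proof $C_*$ may also depend on $T$. Both solutions are bounded by $C_*$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, so we may assume that $\delta$ is small. We only use $\delta$ as a positive upper bound for the errors, so the case $\delta=0$ follows by taking a limit.

\emph{Step 1: the observed part of the nonlinearity.} By \eqref{eq:nse} and Definition \ref{def:class}(c), $u$ and $v$ are bounded in $C^{1/4}_tH^{-3}_x$. Interpolating with $L^2_tH^1_x$, their time increments of step $h$ have norm at most $C_*h^{1/16}$ in $L^2_tL^2_x$. Let $y=P_Nw$, so that
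\[
y'=\Delta y-P_N\PP\dv(v\otimes v-u\otimes u).
\]
The right-hand side is a Lipschitz function of $(u,v)$ on bounded subsets of $L^2$. Hence the increments of $y'$ obey the same bound. Comparing $y'$ with forward difference quotients on $[0,T/2]$, and with backward ones on $[T/2,T]$, gives $\|y'\|_{L^2_tL^2_x}\leq C_*(\delta/h+h^{1/16})$. With $h=\delta^{16/17}$ we obtain
\begin{align}\label{eq:obs}
\sup_{[0,T]}\|P_Nw\|+\|P_N\PP\dv F\|_{L^2(0,T;L^2)}\leq C_*\delta^{1/17}.
\end{align}

\emph{Step 2: crossing the singular times.} Let $t_1<t_2<\cdots$ be the singular times. There are at most $KT+1$ of them. Suppose that $\|w\|\leq C_*\delta^\theta$, with $0<\theta\leq1/17$, is known up to time $t_{k-1}+t_0/2$, or at time $0$ if $k=1$. Choose an admissible $s\in[t_{k-1}+t_0/4,t_{k-1}+t_0/2]$, or $s=0$ if $k=1$. On $[s,t_k)$ we have $\|u(t)\|_\infty^2\leq C_*+2M^2/(t_k-t)$. By \eqref{eq:energy} and Gr\"onwall's inequality,
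\[
\|w(t)\|\leq C_*\delta^\theta(t_k-t)^{-M^2},\qquad s\leq t<t_k.
\]
Set $\tau=\delta^{\theta/(J+M^2+1)}$. Let $s_0=0$ if $t_k\leq\tau/2$. Otherwise choose an admissible $s_0\in[t_k-\tau/2,t_k-\tau/4]$. In both cases $\|w\|\leq C_*\tau^{J+1}$ on $[0,s_0]$.

Take $s_0$ as the origin of time, and restrict to an interval of length at most $t_0$. Then \eqref{eq:near} and Definition \ref{def:class}(c) give \eqref{eq:H1} and \eqref{eq:H2}. For small $\delta$, the bound just obtained and \eqref{eq:obs} give \eqref{eq:H3}. Theorem \ref{thm:local} yields $\|w\|\leq C_*\tau^{1/8}$ up to time $\min\{t_k+t_0/2,T\}$. This is the induction hypothesis for $k+1$, with a smaller exponent. After the last singular time has been crossed, $u$ is bounded by $C_*$, and \eqref{eq:energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
The energy inequality, Poincar\'e's inequality, and Definition \ref{def:class}(c) show that $\|w(t)\|\leq B$ for large $t$, where $B=B(m,M,K)$. Consider an interval on which $\|u\|_\infty\leq K_1\leq N/2$. Since $\|\nabla w\|^2\geq N^2(\|w\|^2-\|P_Nw\|^2)$, inequality \eqref{eq:energy} gives the classical estimate
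\begin{align}\label{eq:fp}
\|w(t)\|^2\leq e^{-N^2(t-s)/2}\|w(s)\|^2+2\sup_{[s,t]}\|P_Nw\|^2
\end{align}
for admissible $s$. This proves the theorem when there are finitely many singular times.

Otherwise, choose admissible times $s_k<t_k<s_k'$ whose distances to $t_k$ lie between $1/(8K)$ and $1/(4K)$. Then $s_k-s_{k-1}'\geq(t_k-t_{k-1})/2$. For large $k$, \eqref{eq:fp} gives
\[
\|w(s_k)\|\leq Be^{-N^2(t_k-t_{k-1})/8}+2\sup_{t\geq t_{k-1}}\|P_Nw(t)\|=:\delta_k.
\]
By \eqref{eq:near}, $u\in\cT(m,M,K_1)$ on $[s_k,s_k+1/(2K)]$. If $2\delta_k\leq1$, Theorem \ref{thm:main} bounds $\|w\|$ on this interval by a multiple of $\delta_k^\theta$, with constants depending only on $m,M,K$. If $2\delta_k>1$, the bound $B$ does so. The interval contains $s_k'$, and \eqref{eq:fp} carries the estimate to $[s_k',s_{k+1}]$. Now let $k\to\infty$.
\end{proof}

The rest of the section proves Theorem \ref{thm:local}. For now $J\geq2$ is arbitrary, and \eqref{eq:H1}--\eqref{eq:H3} are in force. We take $\tau\leq t_0$ and $t\leq\min\{t_0,T_0\}$, where $t_0\leq1/(4K)$ will be decreased finitely many times depending only on $m,M,K,J$. Define
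\[
X_j(t)^2=\sup_{s\leq t}\|\rho^jw(s)\|^2+\int_0^t\|\nabla(\rho^jw)\|^2,\qquad Y(t)=X_0(t)^2+\sqrt\tau.
\]
We begin with a scale-invariant energy bound. It follows from the splitting argument of Calder\'on \cite{Calderon}; compare \cite{BSS}.

\begin{Lem}\label{lem:apriori}
$Y(t)\leq CE\sqrt{t+\tau}$.
\end{Lem}

\begin{proof}
Fix $t$. Let $\ell=mM^2\sqrt t$ and $b(s)=e^{s\Delta}\PP(u(0)1_{\{\rho>\ell\}})$. By \eqref{eq:H1} and the boundedness of $\PP$ on $L^p$, for small $t_0$ we have
\[
\|u(0)-b(0)\|^2\leq CmM^2\ell=CE\sqrt t,\qquad t\sup_s\|b\|_4^4\leq CM^2\sqrt t,\qquad t\sup_s\|b\|_6^4\leq C.
\]
Since $b\in L^\infty_tL^6_x\cap L^2_tH^1_x$ solves the heat equation, it may be used as a test function for $v$. Thus $z=v-b$ satisfies, for $s\leq t$,
\[
\|z(s)\|^2+2\int_0^s\|\nabla z\|^2\leq\|z(0)\|^2+2\int_0^s\!\!\int\Big(\big((z+b)\cdot\nabla z\big)\cdot b+f\cdot z\Big).
\]
We use $\|z\|_3^2\leq C\|z\|\|z\|_{H^1}$ and Young's inequality to obtain
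\[
2\Big|\int\big((z+b)\cdot\nabla z\big)\cdot b\Big|\leq\|\nabla z\|^2+C(1+\|b\|_6^4)\|z\|^2+C\|b\|_4^4.
\]
Gr\"onwall's inequality and the bound on $f$ give
\[
\sup_{s\leq t}\|z\|^2+\int_0^t\|\nabla z\|^2\leq C\big(\|w(0)\|^2+E\sqrt t\big).
\]
The same estimate holds for $u-b$. Subtract, and use $\|w(0)\|^2\leq\sqrt\tau$.
\end{proof}

Next we show that the observed part of the nonlinearity controls the far field of the pressure. The linear growth in $j$ of the leading constant will be needed later.

\begin{Lem}\label{lem:pressure}
Let $r=1/(8K)$, $L\geq1$, and $N\geq m(L+2)$. Let $F\in L^2(\TT^3)$ be a symmetric tensor field, and let $-\Delta\pi=\dv\dv F$, where $\pi$ has mean zero over $\{\rho>r\}$. Then for $1\leq j\leq L$,
\[
\|\rho^j\pi\|\leq Cj\|\rho^jF\|+C_*\big(\|\rho^LF\|+\|P_N\PP\dv F\|\big).
\]
\end{Lem}

\begin{proof}
Let $h=\pi1_{\{\rho>r\}}$ and $\psi=\nabla(-\Delta)^{-1}h$, so that $\|\psi\|_{H^1}\leq C\|h\|$. In $\{\rho<r\}$ the field $\psi$ is harmonic and divergence-free. Its derivatives of order at most $L+1$ are therefore bounded by $C_*\|h\|$ on $\{\rho\leq r/2\}$. Lemma \ref{lem:jets} provides a divergence-free $q=P_Nq$ with the same jets of order $L$ as $\psi$ on $S$. Hence
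\[
\|q\|+\|\rho^{-L}\nabla(\psi-q)\|\leq C_*\|h\|.
\]
Since
\[
\|h\|^2=\int\pi h=\int F:\nabla\psi=\int F:\nabla(\psi-q)-\int(P_N\PP\dv F)\cdot q,
\]
we conclude that
\begin{align}\label{eq:far}
\|h\|\leq C_*\big(\|\rho^LF\|+\|P_N\PP\dv F\|\big).
\end{align}

Now place a point of $S$ at the origin. Let $\chi\in C_c^\infty(B_{3r})$ satisfy $0\leq\chi\leq1$ and equal $1$ on $B_{2r}$. For $\zeta\in C_c^\infty(B_r\setminus\{0\})$, let $\varphi$ be the solution of $-\Delta\varphi=\zeta$ given by Lemma \ref{lem:rellich}. Then
\[
\int\pi\zeta=\int F:\nabla^2(\chi\varphi)+\int\pi\,(2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi).
\]
The terms containing derivatives of $\chi$ are supported in $\{\rho>r\}$. Lemma \ref{lem:rellich} and duality give
\[
\|\rho^j\pi\|_{L^2(B_r)}\leq Cj\|\rho^jF\|_{L^2(B_{3r})}+C_*\big(\|\rho^LF\|+\|h\|\big).
\]
The balls of radius $3r$ about the points of $S$ are disjoint. Square, sum over $S$, and apply \eqref{eq:far}.
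\end{proof}

We can now prove that, up to order $J$, the error has the moments of a Gaussian.

\begin{Lem}\label{lem:moments}
There is $A=CE$, independent of $J$, such that
\begin{align}\label{eq:gauss}
X_j(t)^2\leq j!\,\big(A(t+\tau)\big)^jY(t),\qquad0\leq j\leq J.
\end{align}
\end{Lem}

\begin{proof}
Let $1\leq j\leq J$, and write $I_j=\|\rho^jw\|$. Use \eqref{eq:rel} with $s=0$ and $\phi=\rho^{2j}$, so that $|\nabla\phi|\leq2j\rho^{2j-1}$. By \eqref{eq:H1} and Young's inequality,
\[
2\int\big(|\nabla\phi|+\phi|u|\big)|w||\nabla w|\leq\|\rho^j\nabla w\|^2+C(j^2+M^2)I_{j-1}^2+C_*I_j^2.
\]
Apply Lemma \ref{lem:pressure} with $L=2J$. Since $L\geq2j\geq j+1$, we have $\|\rho^LF\|\leq C_*(I_j+\|\rho^jw\|_4^2)$. The last spatial integral in \eqref{eq:rel} is therefore at most
\[
Cj^2I_{j-1}\big(MI_{j-1}+\|\rho^j|w|^2\|\big)+C_*I_{j-1}\big(I_j+\|\rho^jw\|_4^2+\|P_N\PP\dv F\|\big).
\]
Put $j'=\lfloor j/2\rfloor$ and $j''=\lceil j/2\rceil$. Then $\|\rho^j|w|^2\|\leq\|\rho^{j'}w\|_4\|\rho^{j''}w\|_4$. Ladyzhenskaya's inequality gives
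\[
\int_0^t\|\rho^iw\|_4^2\leq Ct^{1/4}X_i^2\qquad(i\geq0).
\]
We also use
\begin{gather*}
C_*I_{j-1}\big(I_j+\|P_N\PP\dv F\|\big)\leq I_{j-1}^2+C_*\big(I_j^2+\|P_N\PP\dv F\|^2\big),\\
\|\nabla(\rho^jw)\|^2\leq2\|\rho^j\nabla w\|^2+2j^2I_{j-1}^2,
\end{gather*}
and the bound $I_{j-1}\leq C_*$ from Lemma \ref{lem:apriori}. Integrating in time and using \eqref{eq:H3}, we find
\[
X_j^2\leq Cj^2M^2\int_0^tX_{j-1}^2+Cj^2t^{1/4}X_{j-1}X_{j'}X_{j''}+C_*t^{1/4}X_j^2+C_*\tau^{2J}.
\]
All $X_j$ are finite. For small $t_0$, we may absorb the third term and obtain
\begin{align}\label{eq:rec}
X_j^2\leq Cj^2M^2\int_0^tX_{j-1}^2+Cj^2t^{1/4}X_{j-1}X_{j'}X_{j''}+\tau^{j+1/2}.
\end{align}

Denote the right-hand side of \eqref{eq:gauss} by $Z_j$, and argue by induction. The case $j=0$ holds by definition. Suppose that \eqref{eq:gauss} holds below $j$. Since $Y$ is nondecreasing, the first term of \eqref{eq:rec} is at most
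\[
Cj^2M^2(j-1)!\,A^{j-1}\frac{(t+\tau)^j}{j}Y(t)=\frac{CM^2}{A}Z_j.
\]
The last term is at most $Z_j/A$, because $Y\geq\sqrt\tau$.

For the middle term, first let $j\geq2$, so that $j',j''<j$. We have $j'!\,j''!\leq(j+1)2^{-j}j!$, and Lemma \ref{lem:apriori} gives $t^{1/4}Y^{1/2}\leq C(E(t+\tau))^{1/2}$. The term is thus at most
\[
Cj^22^{-j/2}(E/A)^{1/2}Z_j\leq C(E/A)^{1/2}Z_j.
\]
If $j=1$, it equals
\[
Ct^{1/4}X_0^2X_1\leq\tfrac12X_1^2+C\sqrt t\,Y^2\leq\tfrac12X_1^2+C(E/A)Z_1.
\]
Since $M^2\leq E$, the induction closes when $A$ is a sufficiently large absolute multiple of $E$.
\end{proof}

The last ingredient is an uncertainty principle. It converts localization and missing low modes into high frequency.

\begin{Lem}\label{lem:uncertainty}
Let $n\geq1$, $N\geq m(n+3)$, and $\kappa\geq1$. Every $h\in H^1(\TT^3)$ satisfies
\[
\|h\|^2\leq\frac C{\kappa^2}\|\nabla h\|^2+C\frac{\kappa^{2n+3}}{(n!)^2}\|\rho^{n+1}h\|\|\rho^{n+2}h\|+C_*\kappa^{2n+1}\big(\|\rho^{n+2}h\|^2+\|P_Nh\|^2\big).
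\]
\end{Lem}

\begin{proof}
The part of $h$ in $\{\rho>r\}$ is controlled by the last term. Place a point of $S$ at the origin, take $\chi$ as in the proof of Lemma \ref{lem:pressure}, and regard $h_0=\chi h$ as a function on $\RR^3$. By Plancherel's theorem,
\[
\int_{|\xi|>\kappa}|\widehat h_0|^2\leq C\kappa^{-2}\|\nabla h\|_{L^2(B_{3r})}^2+C_*\|\rho^{n+2}h\|^2.
\]
For $|\alpha|<n$, Lemma \ref{lem:jets} gives $q=P_Nq$ with $\|q\|\leq C_*$ and $|\chi x^\alpha-q|\leq C_*\rho^{n+2}$ on $\TT^3$. Therefore
\[
\Big|\int x^\alpha h_0\Big|\leq C_*\big(\|\rho^{n+2}h\|+\|P_Nh\|\big).
\]
Taylor's formula then shows that, for $|\xi|\leq\kappa$,
\[
|\widehat h_0(\xi)|\leq C_*\kappa^{n-1}\big(\|\rho^{n+2}h\|+\|P_Nh\|\big)+\frac{\kappa^n}{n!}\int|x|^n|h_0|.
\]
Split the last integral at a radius $R$, apply the Cauchy--Schwarz inequality, and optimize in $R$. This gives
\[
\Big(\int|x|^n|h_0|\Big)^2\leq C\||x|^{n+1}h_0\|\,\||x|^{n+2}h_0\|.
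\]
Integrate $|\widehat h_0|^2$ over $|\xi|\leq\kappa$, and sum over $S$ using the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $J=n+2$, with $n$ to be chosen. For $t\geq\tau$, apply Lemma \ref{lem:uncertainty} to $w(t)$ with $\kappa=\Lambda/\sqrt t$, where $\Lambda=C_1M$ and $C_1\geq1$ is an absolute constant to be chosen. Use Lemma \ref{lem:moments}, together with $t+\tau\leq2t$ and $\|P_Nw\|^2\leq\tau^{2J}\leq t^{n+2}Y$. For almost every such $t$, we obtain
\[
\|w\|^2\leq\frac{Ct}{\Lambda^2}\|\nabla w\|^2+\Big(C(n+2)^2\frac{(2A\Lambda^2)^{n+3/2}}{n!}+C_*t^{3/2}\Big)Y.
\]
If $n\geq2e^3A\Lambda^2$, the inequality $n!\geq(n/e)^n$ bounds the first coefficient of $Y$ by $Ce^{-n}$. By \eqref{eq:H2}, $\|u(t)\|_\infty^2\leq9M^2/t$ when $t_0$ is small. Hence
\[
\|u\|_\infty^2\|w\|^2\leq\frac{C}{C_1^2}\|\nabla w\|^2+\big(CM^2e^{-n}+C_*t^{3/2}\big)\frac{Y}{t}.
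\]
We choose the constants in order. First take $C_1$ large. Next take $n$ to be the integer part of a large absolute multiple of $EM^2=m^2M^6$, which is legitimate because $A$ does not depend on $J$. Finally take $t_0$ small. We arrive at
\begin{align}\label{eq:key}
\|u\|_\infty^2\|w\|^2\leq\frac12\|\nabla w\|^2+\frac{Y(t)}{12\,t}\qquad\text{for almost every }t\geq\tau.
\end{align}

For $t\leq2\tau$, the theorem follows from Lemma \ref{lem:apriori}. If the interval extends beyond $2\tau$, insert \eqref{eq:key} in \eqref{eq:energy}, starting from an admissible time in $[\tau,2\tau]$. This gives
\[
Y(t)\leq4Y(2\tau)+\frac14\int_\tau^t\frac{Y(s)}s\,ds,\qquad t\geq\tau.
\]
By Gr\"onwall's inequality and Lemma \ref{lem:apriori}, $Y(t)\leq4Y(2\tau)(t/\tau)^{1/4}\leq CE\tau^{1/4}$.
\end{proof}

\begin{Rmk}
The error of the direct-replacement algorithm also satisfies $P_Nw=0$. However, that algorithm discards the low-mode part of \eqref{eq:w}, so $P_N\PP\dv F$ need not be small. This is the information used in Lemma \ref{lem:pressure} to localize the error. Theorem \ref{thm:fail} shows that its loss matters. In contrast, \eqref{eq:holder} gives an error bound for any method that fits a suitable weak solution of the unmodified equations to the initial value and the observations.
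\end{Rmk}

\begin{Rmk}
We note what is not proved. The powers in $N_*$ are not claimed to be optimal. Reference flows with Type II singularities, such as the one in \cite{LR}, are not covered, and we do not show that a Type I blow-up has a Type I continuation. When $g<\infty$, Theorem \ref{thm:long} gives an error exponentially small in $N^2$, rather than convergence. Lastly, the force in Theorem \ref{thm:fail} is unbounded at the singular times. That theorem therefore does not decide the question in \cite{Carlson} for 2D flows with finite Grashof number.
\end{Rmk}

\section{The Failure of Nudging and Direct Replacement}\label{sect:fail}

For $\mu=0$, non-uniqueness on the torus is due to \cite{ABCglue}. We need to accommodate the feedback, and also the error left over from earlier singularities. In this section, constants may depend on $\bar U$, $N$, $S$, and the exponent $\gamma$ below.

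Let $\operatorname{supp}\bar U\subset B_R$ with $R\geq1$. Given a finite set $S$, let
\begin{align}\label{eq:ref}
u(x,t)=\sum_{y\in S}\bar u(x-y,t),\qquad f=\PP(\partial_tu-\Delta u+u\cdot\nabla u),\qquad0<t\leq T.
\end{align}
Here $T\leq R^{-2}$ is so small that the paraboloids $\mathcal{P}_y=\{|x-y|\leq R\sqrt t,\ 0<t\leq T\}$ stay a fixed distance apart. Then $u(0)=0$, and
\begin{align}\label{eq:refbounds}
|u|\leq\frac{C_{\bar U}}{\rho+\sqrt t},\qquad\|f(t)\|\leq C_{\bar U}(\#S)^{1/2}t^{-3/4},
\end{align}
where $C_{\bar U}$ depends only on $\bar U$.

Let $G(t)=e^{t\Delta}(Q_N+e^{-\mu t}P_N)$, with $G(t)=e^{t\Delta}Q_N$ if $\mu=\infty$. Define
\[
\cB(h_1,h_2)(t)=-\int_0^tG(t-s)\PP\dv(h_1\otimes h_2)(s)\,ds,\qquad\cK h=\cB(u,h)+\cB(h,u).
\]
Let $w_0$ be continuous, divergence-free, and mean-free, with $P_Nw_0=0$ if $\mu=\infty$. Then $v=u+w$ solves the algorithm with initial error $w_0$ provided that
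\begin{align}\label{eq:mild}
w=G(t)w_0+\cK w+\cB(w,w).
\end{align}

On $\RR^3$, the kernel $O$ of $e^{t\Delta}\PP\dv$ satisfies the classical bound $|O(x,t)|\leq C(|x|+\sqrt t)^{-4}$. The kernel on $\TT^3$ is its periodization, and the feedback changes only finitely many Fourier coefficients. Hence
\begin{align}\label{eq:kernel}
\text{the kernel of }G(t)\PP\dv\text{ differs from }O\text{ by a bounded function on }[-\pi,\pi]^3\times(0,\infty).
\end{align}
For $0<\gamma\leq1/2$, let $\mathcal{X}$ be the space of continuous fields on $\TT^3\times(0,T]$ with finite norm
\[
\|h\|_{\mathcal{X}}=\sup\,(t^{1/2-\gamma}+\rho)|h|.
\]
The majorant $(|x|+\sqrt t)^{-4}$ is radially decreasing and has mass $Ct^{-1/2}$. Its convolution with $1/\rho$ is thus at most $Ct^{-1/2}/\rho$. Estimating the two parts of the norm separately, we get
\begin{align}\label{eq:bilinear}
\|\cB(h_1,h_2)\|_{\mathcal{X}}+\|\cB(h_2,h_1)\|_{\mathcal{X}}\leq C\sup\big(\sqrt t\,|h_1|\big)\,\|h_2\|_{\mathcal{X}},
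\end{align}
uniformly in $T\leq1$.

\begin{Lem}\label{lem:linear}
There is $\gamma\in(0,1/2]$ such that, for all sufficiently small $T$, the operator $I-\cK$ has a bounded right inverse $\cR$ on $\mathcal{X}$. Moreover, for each nonempty $S'\subset S$, there is $h\in\ker(I-\cK)$ with $\|h\|_{\mathcal{X}}=1$ such that
\[
\sup_{\mathcal{P}_y}t^{1/2-\gamma}|h|\geq c\quad(y\in S'),\qquad\sup_{\mathcal{P}_y}t^{1/2-\gamma}|h|\leq CT^2\quad(y\in S\setminus S'),
\]
where $c,C>0$ do not depend on $T$. Every translation preserving $S$ and $S'$ commutes with $\cR$ and fixes $h$.
\end{Lem}

\begin{proof}
The field $\cK h$ depends only on the restriction of $h$ to the paraboloids. There, the norm of $\mathcal{X}$ is equivalent to $\sup t^{1/2-\gamma}|h|$. A solution of $h=\psi+\cK h$ on the paraboloids extends to $\TT^3$ by that same formula. By \eqref{eq:bilinear}, it therefore suffices to work on the paraboloids.

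Let $\cK_0$ be the analogue of $\cK$ on $\RR^3$, formed with $\bar u$ and $O$. We let it act on each paraboloid separately. Write $h=t^{\gamma-1/2}H(x/\sqrt t,\log t)$. Then $\cK_0$ acts on $H$ by convolution in $\log t$ with the kernel $e^{-\gamma\sigma}k(\sigma)1_{\{\sigma>0\}}$, where
\[
k(\sigma)H(\xi)=-e^{-3\sigma/2}\int O(\xi-e^{-\sigma/2}\xi',1-e^{-\sigma})\,(\bar U\otimes H+H\otimes\bar U)(\xi')\,d\xi'.
\]
The operators $k(\sigma)$ are compact on $C(\overline{B_R})$ and norm-continuous in $\sigma>0$. Their norms are bounded by $C\sigma^{-1/2}$ for $\sigma\leq1$, and by $Ce^{-3\sigma/2}$ for $\sigma\geq1$.

The Laplace transform $\widehat k(z)$ is thus analytic and compact-valued for $\operatorname{Re}z>-1$. It tends to zero in norm as $|z|\to\infty$ in $\operatorname{Re}z\geq0$. By the analytic Fredholm theorem, $I-\widehat k(z)$ is invertible at all but finitely many points of this closed half-plane. Choose $0<\gamma\leq\min\{a,1/2\}$ so that the line $\operatorname{Re}z=\gamma$ avoids these points.

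We now use Wiener's lemma in its operator-valued form \cite{BochnerPhillips}. It states that if $k_\gamma$ is a Bochner integrable operator-valued function on $\RR$, and $I$ minus its Fourier transform is invertible at every real frequency, then $I-k_\gamma*$ has an inverse $I+l*$ with $l$ Bochner integrable. It follows that $I-\cK_0$ is invertible on bounded continuous functions $H$ of $\log t\in\RR$. Given data for $t\leq T$, extend $H$ constantly in $\log t$, invert, and restrict. Since $\cK_0$ is causal, this yields a right inverse on $(0,T]$ whose norm is independent of $T$.

On the paraboloids, write $\cK=\cK_0+\cE$. By \eqref{eq:kernel} and the separation of the paraboloids,
\[
|\cE h(x,t)|\leq C\int_0^ts^{3/2}s^{-1/2}s^{\gamma-1/2}\,ds\;\sup t^{1/2-\gamma}|h|.
\]
Thus $\|\cE\|\leq CT^2$, and a Neumann series gives a right inverse $\cR$ of $I-\cK$, bounded uniformly for small $T$.

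Finally, $\|W(t)\|_{L^2(\RR^3)}\to0$ as $t\to0$, so Proposition \ref{prop:abc} gives $W=\cK_0W$ on $\RR^3$. If $W$ vanished on $\mathcal{P}_0$, it would vanish on $\RR^3\times(0,T]$, and hence identically. Let $h^0=W(x-y,t)$ on $\mathcal{P}_y$ for $y\in S'$, and let $h^0=0$ on the other paraboloids. Since $\gamma\leq a$, the norm of $h^0$ is finite, and we have just seen that it is nonzero. As $(I-\cK)h^0=-\cE h^0$, the field $h^0+\cR\cE h^0$ lies in the kernel. Extend and normalize it. Every step respects the stated translations.
\end{proof}

Fix $T$ as in Lemma \ref{lem:linear}, and allow constants to depend on it. For small $\epsilon>0$ and $\|w_0\|_\infty\leq\epsilon^2$, consider the map
\[
w\mapsto\epsilon h+\cR\big(G(t)w_0+\cB(w,w)\big).
\]
Since $\gamma\leq1/2$, we have $\|G(t)w_0\|_{\mathcal{X}}\leq C\epsilon^2$. By \eqref{eq:bilinear}, the map is a contraction on the ball of radius $2\epsilon$ in $\mathcal{X}$. Its fixed point solves \eqref{eq:mild} and satisfies
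\begin{align}\label{eq:depart}
\|w-\epsilon h\|_{\mathcal{X}}\leq C\epsilon^2,\qquad|w|\leq\frac{2\epsilon}{\rho+\sqrt t},\qquad\sup_{0<t\leq T}\|w(t)\|\geq c\epsilon.
\end{align}
In particular, $|F|\leq C(\rho+\sqrt t)^{-2}\in L^2(\TT^3\times(0,T))$. Hence $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $w(0)=w_0$.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
(i) Take $S=S'=\{0\}$. Let $\vartheta$ be a smooth function on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,R^{-2})$. Let $t_k=k^2$ for $k\geq1$. Define $u=0$ for $t\leq1$, and
\[
u(x,t)=\vartheta(t-t_k)\,\bar u(x,t-t_k)\qquad\text{for }t_k<t\leq t_{k+1}.
\]
Define $f$ by the formula in \eqref{eq:ref}. The bounds \eqref{eq:refbounds} persist after the cutoff. With Proposition \ref{prop:rel}, they show that $u\in\cT(1,M_0,1)$ for an absolute constant $M_0$. Clearly $g=\infty$, and $u$ does not depend on $N$ or $\mu$.

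Given $N$ and $\mu$, choose $T$ as above, with $\vartheta=1$ on $[0,T]$. Suppose that $\|w(t_k)\|_\infty\leq\epsilon^2$. Continue $w$ to $[t_k,t_k+T]$ by the solution in \eqref{eq:depart}. On $[t_k+T,t_k+1]$ the flow $u$ is bounded. For small $\epsilon$, the usual $L^\infty$ iteration therefore continues $w$ across this interval, with $\|w\|_\infty\leq C\epsilon$.

From then until $t_{k+1}$ we have $u=0$. On mean-free bounded fields, $G(t)$ has norm at most $Ce^{-t/2}$, and $G(t)\PP\dv$ has norm at most $Ct^{-1/2}e^{-t/2}$ on $L^\infty$. The small solution thus continues and decays exponentially. Since $t_{k+1}-t_k-1=2k$, we get
\[
\|w(t_{k+1})\|_\infty\leq C\epsilon e^{-k/2}.
\]
All constants are independent of $k$. Fix $\epsilon$, and then choose $k_0$ so that $Ce^{-k_0/2}\leq\epsilon$. Set $w=0$ up to time $t_{k_0}$, and apply the construction for every $k\geq k_0$. By \eqref{eq:depart}, $\limsup_{t\to\infty}\|w(t)\|\geq c\epsilon$.

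(ii) Let $\mu=0$, $w_0=0$, and $S=\{(2\pi j/m,0,0):0\leq j<m\}$. Let $S'$ consist of the points with $j$ even. By Lemma \ref{lem:linear} and uniqueness of the fixed point, $v=u+w$ has period $4\pi/m$ in $x_1$. The force has period $2\pi/m$. The translate $v'$ of $v$ by $(2\pi/m,0,0)$ is therefore a solution with the same force and the same zero initial value.

For small $T$ and $\epsilon$, Lemma \ref{lem:linear} and \eqref{eq:depart} show that $w$ is larger on the even paraboloids than on the odd ones. Hence $v'\neq v$. The difference $v-v'$ changes sign under the translation, so its Fourier modes have $k_1$ equal to an odd multiple of $m/2$. Finally, \eqref{eq:refbounds}, \eqref{eq:depart}, and Proposition \ref{prop:rel} place both solutions in $\cT(m,M_0,m)$, with $M_0$ independent of $m$.
\end{proof}

\appendix
\section{A Weighted Estimate for the Laplacian}\label{sect:app}

Inequalities of the following type are classical in unique continuation; see \cite{ABG}. We include a proof in order to record the dependence on $j$.

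\begin{Lem}\label{lem:rellich}
For every integer $j\geq1$ and every $\zeta\in C_c^\infty(\RR^3\setminus\{0\})$, there is a smooth solution of $-\Delta\varphi=\zeta$ on $\RR^3$ such that
\[
\||x|^{-j}\nabla^2\varphi\|+\||x|^{-j-1}\nabla\varphi\|+\||x|^{-j-2}\varphi\|\leq Cj\||x|^{-j}\zeta\|,
\]
where $C$ is absolute.
\end{Lem}

\begin{proof}
Let $\varphi$ be the Newtonian potential of $\zeta$ minus its Taylor polynomial of order $j$ at the origin. That polynomial is harmonic. Write $x=e^s\omega$ with $|\omega|=1$, and $\varphi=e^{(j+1/2)s}\psi(s,\omega)$. Then $\psi$ and its derivatives are $O(e^{-|s|/2})$.

Take the Fourier transform in $s$, with dual variable $\sigma$, and expand in spherical harmonics of degree $l$. With $z=j+\frac12+i\sigma$, the operator $|x|^2\Delta$ becomes multiplication by $(z-l)(z+l+1)$. Thus
\[
\||x|^{-j}\zeta\|=\|(z-l)(z+l+1)\widehat\psi\|.
\]
Let $D=|z+l+1|$, which is comparable to $|\sigma|+j+l+1$. Expressing the derivatives of $\varphi$ in polar coordinates bounds the left-hand side of the lemma by $C\|D^2\widehat\psi\|$. Since $|z-l|\geq1/2$ and $l\leq|z-l|+j+\frac12$, we have
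\[
D\leq3|z-l|+2j+2\leq Cj|z-l|.
\]
The claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e, and M.~Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022).

\bibitem{ABCglue} D.~Albritton, E.~Bru\'e, and M.~Colombo, \emph{Gluing non-unique Navier--Stokes solutions}, Ann. PDE \textbf{9} (2023).

\bibitem{ABG} W.O.~Amrein, A.M.~Berthier, and V.~Georgescu, \emph{$L^p$-inequalities for the Laplacian and unique continuation}, Ann. Inst. Fourier \textbf{31} (1981).

\bibitem{AOT} A.~Azouani, E.~Olson, and E.S.~Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014).

\bibitem{BSS} T.~Barker, G.~Seregin, and V.~\v{S}ver\'ak, \emph{On stability of weak Navier--Stokes solutions with large $L^{3,\infty}$ initial data}, Comm. Partial Differential Equations \textbf{43} (2018).

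\bibitem{BP} A.~Biswas and R.~Price, \emph{Continuous data assimilation for the three-dimensional Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{53} (2021).

\bibitem{BochnerPhillips} S.~Bochner and R.S.~Phillips, \emph{Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann. of Math. \textbf{43} (1942).

\bibitem{Bradshaw} Z.~Bradshaw, \emph{Remarks on the separation of Navier--Stokes flows}, arXiv:2312.11353.

\bibitem{Brandolese} L.~Brandolese, \emph{Space-time decay of Navier--Stokes flows invariant under discrete rotation groups}, Math. Ann. \textbf{329} (2004).

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982).

\bibitem{Calderon} C.P.~Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990).

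\bibitem{Carlson} E.~Carlson, \emph{A study of varying strengths of enforcing correction to data in data assimilation schemes}, arXiv:2612.44010.

\bibitem{CFMV} E.~Carlson, A.~Farhat, V.R.~Martinez, and C.~Victor, \emph{On the nudging approach to continuous data assimilation in the limit of infinite error feedback gain}, arXiv:2408.02646.

\bibitem{CFMVa} E.~Carlson, A.~Farhat, V.R.~Martinez, and C.~Victor, \emph{Determining modes, state reconstruction, and intertwinement: a synchronization framework}, arXiv:2408.01064.

\bibitem{CFMVb} E.~Carlson, A.~Farhat, V.R.~Martinez, and C.~Victor, \emph{Determining modes, state reconstruction, and intertwinement: existence of self-synchronizing intertwinements}, arXiv:2512.06720.

\bibitem{CHJ} J.~Charney, M.~Halem, and R.~Jastrow, \emph{Use of incomplete historical data to infer the present state of the atmosphere}, J. Atmos. Sci. \textbf{26} (1969).

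\bibitem{CDK} A.~Cheskidov, M.~Dai, and L.~Kavlie, \emph{Determining modes for the 3D Navier--Stokes equations}, arXiv:1507.05908.

\bibitem{CFMT} P.~Constantin, C.~Foias, O.P.~Manley, and R.~Temam, \emph{Determining modes and fractal dimension of turbulent flows}, J. Fluid Mech. \textbf{150} (1985).

\bibitem{FP} C.~Foias and G.~Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova \textbf{39} (1967).

\bibitem{GW} Th.~Gallay and C.E.~Wayne, \emph{Long-time asymptotics of the Navier--Stokes and vorticity equations on $\RR^3$}, Phil. Trans. R. Soc. Lond. A \textbf{360} (2002).

\bibitem{HT} M.~Holst and E.S.~Titi, \emph{Determining projections and functionals for weak solutions of the Navier--Stokes equations}, arXiv:1001.1357.

\bibitem{HWY} T.Y.~Hou, Y.~Wang, and C.~Yang, \emph{Nonuniqueness of Leray--Hopf solutions to the unforced incompressible 3D Navier--Stokes equation}, arXiv:2509.25116.

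\bibitem{JS} H.~Jia and V.~\v{S}ver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015).

\bibitem{LR} Z.~Lei and X.~Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{OT} E.~Olson and E.S.~Titi, \emph{Determining modes for continuous data assimilation in 2D turbulence}, J. Stat. Phys. \textbf{113} (2003).

\end{thebibliography}

\end{document}
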